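\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Heisenberg Groups and Positive Ricci Curvature]{Heisenberg Fundamental Groups and Positive Ricci Curvature: an Elementary Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bru\`e, Naber and Semola found closed $9$-manifolds with $\Ric\ge 8$ whose fundamental groups are degree-two extensions of the finite Heisenberg groups $H_3(\Z/k\Z)$, and so are not uniformly virtually abelian.

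We give a short, self-contained proof of their theorem. The examples are finite quotients of $M^6\times\RP^3$, where $M^6$ is a circle bundle over an explicit surgery on $S^3\times S^2$. A variant realizes $H_3(\Z/k\Z)$ itself in dimension seven.
\end{abstract}

\maketitle

\section{Introduction}

Kapovitch and Wilking \cite{KW} proved that if $M^n$ is closed and has $\Ric\ge0$, then $\pi_1(M)$ contains a nilpotent subgroup whose index is bounded in terms of $n$ alone. They asked whether ``nilpotent'' can be improved to ``abelian'', and a positive answer was conjectured by Pan and Rong \cite[Conjecture 2.22]{PanRong}.

Bru\`e, Naber and Semola showed that the answer is negative \cite[Theorem 1.1]{BNS}. The purpose of this note is to give a simpler proof of their result:

\begin{theorem}\label{thm:main}
For every integer $k\ge1$ there is a closed smooth Riemannian manifold $(N_k^9,g_k)$ with the following properties:
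\begin{enumerate}
\item $\Ric_{g_k}\ge 8$, so that $\mathrm{diam}(N_k)\le\mathrm{diam}(\widetilde N_k)\le\pi$, where $\widetilde N_k$ is the universal cover;
\item $\pi_1(N_k)$ is a degree-two extension of the finite Heisenberg group:
\[
1\longrightarrow\Z/2\Z\longrightarrow\pi_1(N_k)\longrightarrow H_3(\Z/k\Z)\longrightarrow1\,.
\]
\end{enumerate}
\end{theorem}

When $k$ is prime, $H_3(\Z/k\Z)$ is a nonabelian group of order $k^3$. Every abelian subgroup of $\pi_1(N_k)$ then has index at least $k$.

The proof in \cite{BNS} starts from a circle bundle over a punctured $S^3$ on which $H_3(\Z/k\Z)$ acts. The bundle is completed to a $4$-manifold by adding fixed points of the circle action. It is given a Gibbons--Hawking type metric, built from a Green's function that changes sign, and then a conformal correction. To make the action free, one passes to the frame bundle, then to its spin cover, and finally to the quotient by a suitable circle.

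We keep the bundle over the punctured sphere and replace all the later steps. The point is to close up the \emph{base} first, by collapsing an auxiliary $2$-sphere around each puncture. The circle bundle then has no singular fibers, so the center of the Heisenberg group acts freely from the start. The metric on the base is given by one elementary function and does not involve the bundle at all. The outcome is the following, where $\chi:H_3(\Z/k\Z)\to\Z/k\Z$ is the homomorphism sending both standard generators to $1$.

\begin{theorem}\label{thm:action}
For every $k\ge1$ there is a closed, simply connected $6$-manifold $M_k^6$ with $\Ric>0$ and an isometric action of $H_3(\Z/k\Z)$ such that $\ker\chi$ acts freely.
\end{theorem}

Since $\Z/k\Z$ acts freely on $\RP^3$, Theorem \ref{thm:main} follows by taking $N_k=(M_k\times\RP^3)/H_3(\Z/k\Z)$.

\begin{remark}
Two comments on the scope of the method:
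\begin{itemize}
\item[i)] It also gives closed $7$-manifolds with $\Ric>0$ and $\pi_1\cong H_3(\Z/k\Z)$, see Section \ref{ss:seven}. Products with flat tori then contradict the Pan--Rong conjecture in every dimension $n\ge7$, compared with $n\ge 9$ in \cite{BNS}.
\item[ii)] The intermediate result \cite[Theorem 1.2]{BNS}, on non-free actions on $4$-manifolds with two-sided Ricci bounds, is neither used nor reproved here.
\end{itemize}
\end{remark}

\subsection*{Broader Mathematical Context}
For a single closed manifold with $\Ric\ge0$ the fundamental group is virtually abelian \cite{CG}, so the issue in Theorem \ref{thm:main} is the size of the index. For open manifolds even virtual abelianness fails, as Wei showed \cite{Wei}. A uniform bound on the index under $\sec\ge0$ was conjectured by Fukaya and Yamaguchi \cite{FY}, and our examples say nothing about that conjecture.

Each ingredient below has a history. The punctured sphere, its circle bundle and the Heisenberg action on it are due to Bru\`e, Naber and Semola; we rederive the action by a holonomy computation. Obtaining Heisenberg groups by lifting translations of a torus to a line bundle is the classical theta group construction, which was used against the Jordan property in \cite{Zarhin,CPS}.

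The surgery, with warping functions of the kind we use, is due to Sha and Yang \cite{SY}; see Anderson \cite{Anderson} for a related construction in dimension four. The lifting of positive Ricci curvature to circle bundles is due to B\'erard-Bergery \cite{BB} and to Gilkey, Park and Tuschmann \cite{GPT}. We prove in full the equivariant special cases that we need. What is new here is the observation that these two classical constructions suffice for Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Heisenberg Groups}
The group $H_3(\Z/k\Z)$ consists of the upper triangular $3\times3$ matrices over $\Z/k\Z$ with ones on the diagonal. It has the presentation
\begin{equation}\label{eq:pres}
\big\langle X,Y,Z\ \big|\ X^k=Y^k=Z^k=1,\ XY=ZYX,\ Z\text{ central}\big\rangle\,.
\end{equation}
Indeed, the elementary matrices satisfy these relations, and the relations reduce every word to one of the $k^3$ words $X^aY^bZ^c$ with $a,b,c\in\Z/k\Z$. In this notation $\chi(X^aY^bZ^c)=a+b$.

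\subsection{Circle Bundles and Ricci Curvature}
Let $\pi:P\to(B,g)$ be a principal $S^1$ bundle. Let $\theta$ be a connection form and write $d\theta=\pi^*\omega$, so that the curvature $\omega$ represents $2\pi$ times the Euler class. For a positive function $f$ on $B$, the metric $\pi^*g+f^2\theta^2$ has Ricci curvature
\begin{equation}\label{eq:bundle}
\begin{split}
\Ric(U,U)&=-\frac{\Delta f}{f}+\frac{f^2}{2}|\omega|^2\,,\\
\Ric(U,H)&=\frac{f}{2}\,d^*\omega(H)-\frac32\,\omega(\nabla f,H)\,,\\
\Ric(H,H)&=\Ric_g(H,H)-\frac{\nabla^2f(H,H)}{f}-\frac{f^2}{2}|\iota_H\omega|^2\,.
\end{split}
\end{equation}
Here $U$ is the positive unit vertical vector, $H$ is a unit horizontal vector, and $|\omega|^2=\sum_{i<j}\omega_{ij}^2$; see \cite[Proposition 9.36]{Besse} or \cite{GPT}. The next lemma is an equivariant form of the lifting theorem of \cite{BB,GPT}.

\begin{lemma}\label{lem:lift}
Let $(B,g)$ be closed and simply connected with $\Ric>0$. Let $P\to B$ be a principal $S^1$ bundle with Euler number $\pm1$ on some $2$-sphere in $B$. Suppose that a finite group $G$ acts on $P$, commuting with $S^1$ and inducing isometries of $B$. Then $P$ is simply connected and carries a $G$-invariant metric with $\Ric>0$.
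\end{lemma}

\begin{proof}
In the exact sequence $\pi_2(B)\to\pi_1(S^1)\to\pi_1(P)\to1$ the first map is the Euler number. It is onto, so $\pi_1(P)=1$.

Let $\omega\neq0$ be the harmonic representative of $2\pi$ times the Euler class. It is $G$-invariant, since both the class and $g$ are. Choose a connection $\theta$ with curvature $\omega$ and average it over $G$. Let $c_0>0$ be the mean value of $\frac12|\omega|^2$, and let $\varphi$ be the solution with mean zero of
\[
\Delta\varphi=\tfrac12|\omega|^2-c_0\,.
\]
By uniqueness $\varphi$ is $G$-invariant, and hence so is $\pi^*g+f^2\theta^2$ for $f:=\eps e^{\eps^2\varphi}$. As $d^*\omega=0$, formulas \eqref{eq:bundle} give
\begin{gather*}
\Ric(U,U)=c_0\eps^2+O(\eps^4)\,,\qquad \Ric(U,H)=O(\eps^3)\,,\\
\Ric(H,H)=\Ric_g(H,H)+O(\eps^2)\,,
\end{gather*}
uniformly on $P$. The square of the mixed term is $O(\eps^6)$, while the product of the diagonal terms is at least a positive multiple of $\eps^2$. So $\Ric>0$ for small $\eps>0$.
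\end{proof}

\section{Structure of $M_k^6$}

\subsection{Sketch of Construction}
Regard $S^3$ as the unit sphere of $\C^2$ and put $\zeta:=e^{2\pi i/k}$. The isometries
\[
x(z_1,z_2):=(\zeta z_1,z_2)\,,\qquad y(z_1,z_2):=(z_1,\zeta z_2)
\]
generate a group $K\cong(\Z/k\Z)^2$, which preserves the sets
\[
\Sigma_k:=\{(\zeta^j,0),\,(0,\zeta^j)\,:\,0\le j<k\}\,,\qquad \cB_k:=S^3\setminus\Sigma_k\,.
\]
On a suitable circle bundle $\cN_k\to\cB_k$, the maps $x$ and $y$ lift to generators of a Heisenberg group. We will build a closed $5$-manifold $B$ with $\Ric>0$ and a $K$-equivariant map $B\to\cB_k$. The manifold $M_k^6$ will be the pullback of $\cN_k$ to $B$.

\subsection{The Base as a Surgery on $S^3\times S^2$}\label{ss:base}
The construction of the base works for any nonempty finite set $\Sigma\subset S^3$. Fix $r_0\in(0,1/3)$ so small that the closed balls $D_p$ of radius $\arcsin(3r_0)$ about the points $p\in\Sigma$ are disjoint. On $D_p\setminus\{p\}$ we use polar coordinates $(r,\xi)\in(0,3r_0]\times S^2$ with $r=\sin d(p,\cdot)$, in which
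\[
g_{S^3}=\frac{dr^2}{1-r^2}+r^2g_{S^2}\,.
\]
Fix a smooth $\eta:\R\to[0,1]$ with $\eta(r)=1$ for $r\le r_0$ and $\eta(r)=0$ for $r\ge2r_0$. For a parameter $\mu\in(0,r_0)$ define $F:S^3\setminus\Sigma\to\R$ by
\begin{equation}\label{eq:F}
F:=1-\eta(r)\sqrt{\mu/r}\quad\text{on each }D_p\setminus\{p\}\,,\qquad F:=1\quad\text{elsewhere}\,,
\end{equation}
and set
\[
B_\Sigma:=\big\{(z,v)\in(S^3\setminus\Sigma)\times\R^3\,:\,|v|^2=F(z)\big\}\,.
\]

The set $\{F>0\}$ is $S^3$ with the closed balls $\{r\le\mu\}$ removed. Over it, $B_\Sigma$ is the product $\{F>0\}\times S^2$, with second coordinate $v/|v|$. The rest of $B_\Sigma$ consists of one $2$-sphere $C_p:=\{r=\mu,\ v=0\}$ for each $p\in\Sigma$.

Put $\delta:=4\mu/\sqrt{1-\mu^2}$. On $\{F>0\}\times S^2$ we define
\begin{equation}\label{eq:g}
g:=\begin{cases}
\dfrac{dr^2}{(1-r^2)F}+r^2g_{S^2}+\delta^2F\,g_{S^2}&\text{over each }D_p\,,\\[2ex]
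g_{S^3}+\delta^2g_{S^2}&\text{elsewhere}\,,
\end{cases}
\end{equation}
where the last term in each line refers to $v/|v|$. The two expressions agree for $r\ge2r_0$. An isometry of $S^3$ that preserves $\Sigma$ acts on $B_\Sigma$ through the variable $z$, and this action preserves $g$.

\section{Proof of Theorem \ref{thm:action}}

The theorem rests on three lemmas, which are proved in the subsections below.

\begin{lemma}\label{lem:action}
There is a principal $S^1$ bundle $\cN_k\to\cB_k$ with Euler number $\pm1$ on a small sphere about each point of $\Sigma_k$. It carries an action of $H_3(\Z/k\Z)$ commuting with $S^1$, in which $X$ covers $x$, $Y$ covers $y$, and $Z$ rotates every fiber by $\zeta^{\pm1}$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
$B_\Sigma$ is a closed, simply connected $5$-manifold, and $g$ extends to a smooth Riemannian metric on it.
\end{lemma}

\begin{lemma}\label{lem:Ricci}
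If $\mu$ is small enough, then $\Ric_g>0$ on $B_\Sigma$.
\end{lemma}

Granting these, take $\Sigma=\Sigma_k$ and $\mu$ small, and let $M_k^6\to B_{\Sigma_k}$ be the pullback of $\cN_k$ under $(z,v)\mapsto z$. This map is $K$-equivariant, so $H_3(\Z/k\Z)$ acts on $M_k$, covering the isometric action of $K$. The Euler number on $C_p$ is $\pm1$. By Lemma \ref{lem:lift}, $M_k$ is simply connected and has an invariant metric with $\Ric>0$.

An element of $\ker\chi$ has the form $X^aY^{-a}Z^c$, and it covers the map
\[
(z_1,z_2)\longmapsto(\zeta^az_1,\zeta^{-a}z_2)\,.
\]
If the element has a fixed point in $M_k$, this map has one in $S^3$, so $a=0$ in $\Z/k\Z$. The element is then the rotation of the fibers by $\zeta^{\pm c}$, so $c=0$ as well. Hence $\ker\chi$ acts freely. \qed

\subsection{Proof of Lemma \ref{lem:action}}
The manifold $\cB_k$ is simply connected. The group $H_2(\cB_k,\Z)$ is generated by small spheres about the $2k$ punctures, oriented as boundaries of balls, and the only relation is that their sum is zero. Hence there is a unique class $e\in H^2(\cB_k,\Z)$ equal to $+1$ on the spheres about the points $(\zeta^j,0)$ and to $-1$ on the others. This class is $K$-invariant. Let $\cN_k$ be the bundle with Euler class $e$. By averaging, choose a $K$-invariant closed form $\omega$ representing $2\pi e$, and let $\theta$ be a connection with curvature $\omega$.

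Two circle bundles with connection over a simply connected manifold are isomorphic if their curvatures agree, because their difference is flat and so has a parallel section. Therefore $x$ and $y$ lift to bundle automorphisms $X$ and $Y$ preserving $\theta$.

An automorphism that preserves $\theta$ and covers the identity is a constant rotation of the fibers. This applies to $X^k$, $Y^k$ and $Z:=XYX^{-1}Y^{-1}$. After composing $X$ and $Y$ with constant rotations we may assume that $X^k=Y^k=1$. In view of \eqref{eq:pres}, it remains to show that $Z$ is the rotation by $\zeta^{\pm1}$.

The Clifford torus $T:=\{|z_1|=|z_2|\}$ bounds a solid torus whose punctures are the $k$ points $(\zeta^j,0)$. Thus $\int_T\omega=\pm2\pi k$. The $k^2$ translates under $K$ of the square
\[
R:=\big\{\tfrac1{\sqrt2}(e^{is},e^{it})\,:\,0\le s,t\le2\pi/k\big\}
\]
tile $T$, so $\int_R\omega=\pm2\pi/k$. The holonomy around $\partial R$ is therefore $\zeta^{\pm1}$.

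Let $q:=\frac1{\sqrt2}(1,1)$, and let $\alpha$ and $\beta$ be the sides of $R$ running from $q$ to $xq$ and to $yq$. The other two sides are $x\beta$ and $y\alpha$. Denote parallel transport by $\tau$, and fix $u\in\cN_k$ over $q$. Then $\tau_\alpha u=\lambda Xu$ and $\tau_\beta u=\nu Yu$ for some $\lambda,\nu\in S^1$. Since $X$ and $Y$ preserve $\theta$,
\[
\tau_{x\beta}\tau_\alpha u=\lambda X\tau_\beta u=\lambda\nu\,XYu\,,\qquad
\tau_{y\alpha}\tau_\beta u=\nu Y\tau_\alpha u=\lambda\nu\,YXu\,.
\]
The left-hand sides differ by the holonomy around $\partial R$. Hence $XYu=\zeta^{\pm1}YXu$, as required. \qed

\subsection{Proof of Lemma \ref{lem:smooth}}
The set $\{F\ge0\}$ is compact and $0$ is a regular value of $F$, so $B_\Sigma$ is a closed smooth hypersurface. The spheres $C_p$ have codimension three, and their complement $\{F>0\}\times S^2$ is dense and simply connected. By general position, $B_\Sigma$ is simply connected.

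Put $t:=|v|$. Near $C_p$ the equation $t^2=F$ reads $r=\mu(1-t^2)^{-2}$, so $(\xi,v)\in S^2\times\R^3$ are smooth coordinates there. Since $dr=4\mu t(1-t^2)^{-3}dt$,
\[
\frac{dr^2}{(1-r^2)F}=A(t^2)\,dt^2\,,\qquad A(t^2):=\frac{16\mu^2}{(1-r^2)(1-t^2)^6}\,.
\]
The function $A$ is smooth near $0$, and $A(0)=\delta^2$ by the choice of $\delta$. Consequently
\[
g=r^2g_{S^2}+\delta^2|dv|^2+\frac{A(t^2)-A(0)}{t^2}\,\langle v,dv\rangle^2\,,
\]
which is smooth and positive definite across $v=0$. \qed

\subsection{Proof of Lemma \ref{lem:Ricci}}
Outside the balls $D_p$ the metric is a product of round spheres, so we only have to work over $D_p$. There $g=ds^2+h_1^2g_{S^2}+h_2^2g_{S^2}$, with $h_1=r$, $h_2=\delta\sqrt F$ and $dr/ds=\sqrt{(1-r^2)F}$. We write dots for $d/ds$ and primes for $d/dr$. Then $\dot h_2=\frac\delta2\sqrt{1-r^2}\,F'$, and the five basic sectional curvatures of this doubly warped product are
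\begin{align*}
\kappa_{01}&:=-\frac{\ddot h_1}{h_1}=F-\frac{(1-r^2)F'}{2r}\,,&
\kappa_{11}&:=\frac{1-\dot h_1^2}{h_1^2}=F+\frac{1-F}{r^2}\,,\\
\kappa_{02}&:=-\frac{\ddot h_2}{h_2}=\frac{rF'-(1-r^2)F''}{2}\,,&
\kappa_{22}&:=\frac{1-\dot h_2^2}{h_2^2}=\frac1F\Big(\frac1{\delta^2}-\frac{(1-r^2)(F')^2}{4}\Big)\,,\\
\kappa_{12}&:=-\frac{\dot h_1\dot h_2}{h_1h_2}=-\frac{(1-r^2)F'}{2r}\,.
\end{align*}
The Ricci tensor is diagonal, see \cite[Section 4.2.4]{Petersen}. Its eigenvalues along $\partial_s$ and along the two spheres are
\begin{equation}\label{eq:eigen}
2\kappa_{01}+2\kappa_{02}\,,\qquad\kappa_{01}+\kappa_{11}+2\kappa_{12}\,,\qquad\kappa_{02}+\kappa_{22}+2\kappa_{12}\,.
\end{equation}

\medskip\noindent
\textbf{The region $r_0\le r\le3r_0$.} As $\mu\to0$ we have $F\to1$ in $C^2$ and $\delta\to0$. The eigenvalues \eqref{eq:eigen} therefore tend uniformly to $2$, $2$ and $+\infty$, and are positive for small $\mu$.

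\medskip\noindent
\textbf{The region $\mu<r\le r_0$.} Put
\[
w:=\sqrt{\mu/r}\in(0,1)\,,\qquad E:=\frac{(1-r^2)\,w}{r^2}=\frac{(1-r^2)\,w^5}{\mu^2}\,.
\]
Here $F=1-w>0$, $F'=w/(2r)$ and $F''=-3w/(4r^2)$. Substituting,
\[
\kappa_{12}=-\tfrac14E\,,\qquad\kappa_{01}\ge-\tfrac14E\,,\qquad\kappa_{11}\ge E\,,\qquad\kappa_{02}\ge\tfrac38E\,.
\]
Moreover $\delta^{-2}\ge(1-r^2)/(16\mu^2)$ and $(F')^2/4=w^6/(16\mu^2)$, so
\[
\kappa_{22}\ge\frac{1-r^2}{16\mu^2}\cdot\frac{1-w^6}{1-w}\ge\frac{1-r^2}{16\mu^2}\cdot6w^5=\tfrac38E\,.
\]
Each of the three eigenvalues \eqref{eq:eigen} is thus at least $E/4$. Since $E$ is continuous and positive up to $r=\mu$, the inequality $\Ric_g\ge E/4>0$ also holds on $C_p$. \qed

\section{Proof of Theorem \ref{thm:main}}

Let $\Z/k\Z$ act on the round $\RP^3=S^3/\{\pm1\}$ by $j\cdot[u]:=[e^{\pi ij/k}u]$. This action is well defined, isometric and free. Let $H_3(\Z/k\Z)$ act on the Riemannian product $M_k^6\times\RP^3$ by
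\[
\gamma\cdot(m,[u]):=\big(\gamma m,\ \chi(\gamma)\cdot[u]\big)\,.
\]
An element with a fixed point lies in $\ker\chi$, and is then trivial by Theorem \ref{thm:action}. So
\[
N_k^9:=(M_k^6\times\RP^3)/H_3(\Z/k\Z)
\]
is a closed manifold with $\Ric>0$. Rescale the metric so that $\Ric\ge8$; the diameter bounds then follow from Myers' theorem. Finally, $M_k\times\RP^3\to N_k$ is a normal covering with deck group $H_3(\Z/k\Z)$, and $\pi_1(M_k\times\RP^3)=\Z/2\Z$. This gives the exact sequence in (2). \qed

\subsection{Dimension $n=7$}\label{ss:seven}
The proof of Theorem \ref{thm:main} is complete. We add that the three-dimensional factor can be traded for a Hopf circle.

\begin{proposition}
For every $k\ge1$ there is a closed $7$-manifold with $\Ric>0$ and fundamental group $H_3(\Z/k\Z)$.
\end{proposition}

\begin{proof}
The $K$-invariant map
\[
\Phi:S^3\to\R^3\,,\qquad\Phi(z_1,z_2):=\big(\mathrm{Im}\,z_1^k,\ \mathrm{Im}\,z_2^k,\ |z_1|^2-|z_2|^2\big)\,,
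\]
vanishes on a set $\Sigma'$ of $4k^2$ points of the Clifford torus, and these zeros are nondegenerate. Let $B:=B_{\Sigma_k\cup\Sigma'}$, with the metric of Lemma \ref{lem:Ricci}. Let $Q^6\subset B\times S^3$ be the pullback of the Hopf bundle under the map $B\to S^2$ given by $(z,v)\mapsto\Phi(z)/|\Phi(z)|$. Its Euler number on $C_p$ is $\pm1$ for $p\in\Sigma'$ and $0$ for $p\in\Sigma_k$.

Let $x^ay^b\in K$ act on $Q$ by its given action on $B$ and by multiplication by $\zeta^{a+b}$ on $S^3$. A fixed point forces $a+b=0$ and then, as before, $a=b=0$. So the action is free. By Lemma \ref{lem:lift}, $Q$ is simply connected and has a $K$-invariant metric with $\Ric>0$.

Now let $P^7\to Q$ be the pullback of $\cN_k$. The group $H_3(\Z/k\Z)$ acts freely on $P$, because $K$ acts freely on $Q$ and $\langle Z\rangle$ acts freely on the fibers. For $p\in\Sigma_k$ the sphere $C_p$ lifts to $Q$, and $P$ has Euler number $\pm1$ on the lift. By Lemma \ref{lem:lift} again, $P$ is simply connected and has an invariant metric with $\Ric>0$. The quotient $P/H_3(\Z/k\Z)$ is the required manifold.
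\end{proof}

Taking the product with $\RP^2$ shows that the extension in Theorem \ref{thm:main} can also be chosen to be $H_3(\Z/k\Z)\times\Z/2\Z$.

\end{document}
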